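\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\newcommand{\GL}{{\rm GL}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[On the intertwining operators of an induced representation]
{On the intertwining operators of a parabolically induced representation}
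\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a division algebra over a non-Archimedean local field, and let $\pi$
be any irreducible smooth representation of a general linear group over $D$. We
show that, as $\sigma$ runs over all irreducible representations of all these
groups, the spaces $\Hom(\pi\times\sigma,\sigma\times\pi)$ and
$\End(\pi\times\sigma)$ have bounded dimension, and the irreducible quotients of
$\pi\times\sigma$ lie at bounded depth in the Jantzen filtration. This extends
the theorem of Kang, Kashiwara, Kim and Oh, with a bounded error, to
representations whose square is reducible. The error is unavoidable: we construct
irreducible quotients which the standard intertwining operator does not detect.
We deduce that $\pi\times\sigma$ has a unique irreducible quotient for every
$\sigma$ exactly when $\pi\times\pi$ is irreducible.
\end{abstract}
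\maketitle
{\bf MSC codes:} 22E50, 20C08, 13F60.

\section*{Introduction}
A parabolically induced representation $\pi\times\sigma$ of a general linear group
over a local division algebra can be very long, even when $\pi$ and $\sigma$ are
irreducible. The usual way into it is through its two ends, the socle and the
cosocle, and through the intertwining operator which carries the cosocle of
$\pi\times\sigma$ to the socle of $\sigma\times\pi$.

M\'inguez proved that $\pi\times\sigma$ has a unique irreducible quotient when
$\pi$ belongs to a class containing the characters and the cuspidal
representations, and he asked whether this always holds \cite[\S5]{Mi}. An example
of Leclerc \cite{Le} shows that it does not. Kang, Kashiwara, Kim and Oh
\cite{KKKO1} found the natural hypothesis, which Lapid and M\'inguez \cite{LM}
brought to $p$-adic groups: $\pi$ should be \emph{$\square$-irreducible}, that is,
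$\pi\times\pi$ should be irreducible. For such $\pi$ and every irreducible
$\sigma$, the space $\Hom(\pi\times\sigma,\sigma\times\pi)$ is a line, and the
image of its generator is the unique irreducible quotient. Droschl \cite{Dr} has
recently computed this quotient when $\pi$ comes from a rigid component of
Lusztig's variety. The argument of \cite{KKKO1} needs the intertwining operator of
$\pi\times\pi$ to be a scalar, and says nothing when it is not.

We therefore ask: \textit{what remains of this theorem for an arbitrary
irreducible representation $\pi$?}

Let $J_{\pi,\sigma}(s):\pi\nu^s\times\sigma\to\sigma\times\pi\nu^s$ be the
standard intertwining operator, multiplied by the power of $s$ that makes it
holomorphic and non-zero at $s=0$. The \emph{Jantzen filtration} is
$$(\pi\times\sigma)^k=\{f(0)\ :\ f\text{ a holomorphic section},\
J_{\pi,\sigma}(s)f(s)=O(s^k)\}.$$
Let $d(\pi,\sigma)$ be the largest $k$ for which this is non-zero. For fixed $\pi$
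it is in general unbounded in $\sigma$, already when $\pi$ is cuspidal. The
\emph{depth} of a non-zero homomorphism defined on $\pi\times\sigma$ is the
largest $k$ such that it does not vanish on $(\pi\times\sigma)^k$. Depth $0$ means
that it factors through $J_{\pi,\sigma}(0)$.

\begin{thmA}
Let $\pi$ be irreducible, with cuspidal support made of $n$ representations, $r$
of them distinct. There are constants $c(\pi)$ and $K(r)$ such that, for every
irreducible $\sigma$ of any rank:
\begin{enumerate}
\item the spaces $\Hom(\pi\times\sigma,\sigma\times\pi)$ and
$\End(\pi\times\sigma)$ have dimension at most $c(\pi)$;
\item every non-zero homomorphism $\pi\times\sigma\to\sigma\times\pi$, and every
irreducible quotient of $\pi\times\sigma$, has depth at most $K(r)n^2$.
\end{enumerate}
The same holds with the order of the factors reversed.
\end{thmA}

\begin{thmB}
Let $\pi$ be irreducible.
\begin{enumerate}
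\item For some irreducible $\sigma$, the representation $\pi\times\sigma$ has an
irreducible quotient of depth at least $d(\pi,\pi)/2$.
\item There are $\pi$ with $r\le 6$ and $n$ arbitrarily large for which
$d(\pi,\pi)$ exceeds a fixed positive multiple of $n^2$. So the exponent $2$ in
Theorem~A is optimal.
\item The representation $\pi\times\sigma$ has a unique irreducible quotient
(i.e.\ an irreducible cosocle) for every irreducible $\sigma$ if and only if $\pi$
is $\square$-irreducible.
\end{enumerate}
\end{thmB}

Part (3) determines the $\pi$ for which the question of \cite{Mi} has a positive
answer. It was known under the extra requirement that the quotient occur only once
in the composition series \cite[\S2]{LM}. We do not determine the cosocle for a
general pair, and our constants are not the best possible; see
Question~\ref{ques}.

We work with graded modules over quiver Hecke algebras, and expand their classes
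as Laurent polynomials in a quantum cluster. The main point is an estimate for the
coefficients near an extreme exponent, uniform over all simple modules.

The article is organized as follows. Section~\ref{prel} fixes the notation. In
Section~\ref{geo}, the device of maximal Jacquet modules from \cite{Mi} reduces us
to the case where $\sigma$ involves no cuspidal representation other than those of
$\pi$. Section~\ref{laurent} recalls the Laurent expansions, and
Section~\ref{coef} proves the estimate. The main theorem (Theorem~\ref{main}) is
proved in Section~\ref{fin}. In Section~\ref{expl} we construct the deep
quotients, and in Section~\ref{app} we deduce Theorems A and B. The appendix
compares the Jantzen filtration with the grading.

\section{Preliminaries}\label{prel}
Let $F$ be a non-Archimedean local field and $D$ a central division algebra of
finite dimension over $F$. Representations of the groups $\GL_m(D)$ are smooth,
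complex and of finite length. The symbol $\times$ denotes normalized parabolic
induction, and $\nu$ is the absolute value of the reduced norm.

Let $\Gamma$ be the graph whose vertices are the irreducible cuspidal
representations, two of them being joined when their product is reducible. It is a
disjoint union of diagrams of type $A_\infty$. For a finite multiset $\alpha$ of
vertices, let $R(\alpha)$ be the quiver Hecke algebra of $\Gamma$ over $\C$. Its
polynomial generators $x_k$ have degree $2$. We call $\alpha$ the \emph{weight} of
an $R(\alpha)$-module, and write $|\alpha|$ for its cardinality.

Representations with cuspidal support $\alpha$ are equivalent to
finite-dimensional $R(\alpha)$-modules on which the $x_k$ are nilpotent, and
parabolic induction corresponds to the convolution product $\circ$. One passes
first to affine Hecke algebras (\cite{SS}; see \cite[\S3]{LM}) and then to
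$R(\alpha)$ \cite{BK,Ro1}. If the $x_k$ are taken to be suitably normalized
logarithms of the Bernstein generators, the formal twist by $\nu^s$ becomes
$M\mapsto M_z$. Here $M_z$ is $M[z]$ with $x_k$ acting as $x_k+z$, and $\deg z=2$.

From now on, modules are finite-dimensional and graded by $\frac12\Z$, and $q$ is
the shift of grading. The symbol $\Hom$ denotes the graded space of all
homomorphisms. Every irreducible representation has a unique self-dual grading,
and \emph{simple module} will mean self-dual simple module. Isomorphisms are
understood up to shift when degrees play no role. For $X,Y$ of weights
$\alpha,\beta$ we put
$$X\times Y=q^{(\alpha,\beta)/2}X\circ Y,$$
where $(\ ,\ )$ is the Cartan form. Then $(X\times Y)^*\simeq Y^*\times X^*$
without shift. The algebras $R(\alpha)$ also have graded automorphisms which
reverse the order of all products. We refer to this as \emph{reversal}.

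A composition factor $q^tL$, with $L$ simple, is said to have \emph{level} $t$. By
\cite{VV,Ro2}, $R(\alpha)$ is graded Morita equivalent to a non-negatively graded
algebra which is semisimple in degree $0$, and levels become degrees. So every
module $Y$ has a canonical filtration by submodules $Y_{\geq t}$, whose $t$-th
layer is semisimple of level $t$. A homomorphism of degree $\delta$ sends
$Y_{\ge t}$ into $Y'_{\ge t+\delta}$.

For non-zero modules $M,N$, let $R_{M,N}:M_z\times N\to N\times M_z$ be the
renormalized $R$-matrix of \cite{KKK}. It is homogeneous, and its value $r_{M,N}$
at $z=0$ is non-zero. Its degree is denoted by $\Lambda(M,N)$. For $M,N$ simple,
any two homomorphisms $M_z\times N\to N\times M_z$ are proportional over $\C(z)$.
This follows from Frobenius reciprocity, since the $x_k$ have eigenvalue $z$ on
one factor and $0$ on the other. In particular $R_{M,N}$ corresponds to
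$J_{\pi,\sigma}(s)$, up to a unit.

A simple module $P$ is \emph{real} if $P\times P$ is simple. The next two
statements are in \cite[\S3]{KKKO1} and \cite[\S\S3.1, 3.2, 4.1]{KKKO2}. Both
remain true after reversal.

\begin{lemma}\label{key}
Let $S$ be simple, and let $u:Y\to Y_1\times S$ and $v:S\times Y_2\to Z$ be
non-zero. Then $(1\times v)(u\times1):Y\times Y_2\to Y_1\times Z$ is non-zero.
\end{lemma}

\begin{theorem}\label{kkko}
Let $X$ be simple and $P$ real.
\begin{enumerate}
\item $\Lambda(X,Y_1\times Y_2)=\Lambda(X,Y_1)+\Lambda(X,Y_2)$, and
$\Lambda(X,S)\le\Lambda(X,Y)$ for every non-zero subquotient $S$ of $Y$.
\item $X\times P$ has a simple head and a simple socle. Its head $H$ is the image
of $r_{X,P}$, and is the socle of $P\times X$.
\item Every composition factor $S$ of the radical of $X\times P$ satisfies
$\Lambda(S,P)<\Lambda(H,P)$.
\item $X$ is real if and only if $r_{X,X}$ is a scalar.
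\end{enumerate}
\end{theorem}

By duality, the head $H$ in (2) has level $-\Lambda(X,P)/2$. All other composition
factors have larger level, because the lowest layer is a semisimple quotient.

The following proposition is proved in the appendix. It serves only to translate
degrees into depths.

\begin{proposition}\label{jantzen}
Let $M,N$ be simple, and let $t_0$ be the lowest level of $M\times N$. Then
$\Lambda(M,N)=-2t_0$, and the $k$-th Jantzen submodule of $M\times N$ is
$(M\times N)_{\geq t_0+k}$.
\end{proposition}

In particular $d(M,N)$ is the difference between the extreme levels of
$M\times N$, and $d(M,M)=\Lambda(M,M)$.

\section{The geometric lemma}\label{geo}
Let $I$ be a finite set of vertices of $\Gamma$. A weight, or a module, is
\emph{supported on $I$} if it involves only vertices of $I$. The argument below
follows the proof of \cite[Th\'eor\`eme 5.1]{Mi}.

\begin{proposition}\label{reduc}
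Let $M$ be a module supported on $I$, and $X$ a simple module. There is a simple
module $X_1$ supported on $I$, together with homogeneous injections
\begin{align*}
\Hom(X\times M,M\times X)&\hookrightarrow\Hom(X_1\times M,M\times X_1),\\
\End(X\times M)&\hookrightarrow\End(X_1\times M).
\end{align*}
\end{proposition}
\begin{proof}
Write $\Res_\beta$ for the Jacquet functor with two blocks, the second of weight
$\beta$. Choose $\beta$ supported on $I$, with $|\beta|$ maximal, such that
$\Res_\beta X\neq0$. Let $X_2\boxtimes X_1$ be a simple submodule of
$\Res_\beta X$. Then $X$ is a quotient of $X_2\times X_1$. By maximality,
$\Res_{\beta'}X_2=0$ for every $\beta'\ne0$ supported on $I$. The geometric lemma
now gives $\Res_\beta X=X_2\boxtimes X_1$.

Let $\gamma$ be the weight of $M$. By maximality again, the geometric lemma for
$\Res_{\beta+\gamma}$ has only one non-zero term for each of the two products:
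\begin{align*}
\Res_{\beta+\gamma}(X\times M)&\simeq X_2\boxtimes(X_1\times M),\\
\Res_{\beta+\gamma}(M\times X)&\simeq X_2\boxtimes(M\times X_1).
\end{align*}
The first of these spaces contains $(\Res_\beta X)\otimes M$, so it generates
$X\times M$. A homomorphism defined on $X\times M$ is therefore determined by its
image under $\Res_{\beta+\gamma}$.
\end{proof}

\section{Laurent expansions}\label{laurent}
In this section and the next, all modules are supported on a fixed finite set $I$.
It is a Dynkin diagram whose components have type $A$.

By \cite[\S11]{KKKO2}, these modules form a monoidal categorification of a quantum
cluster algebra. Fix a seed. It consists of real modules $T_1,\dots,T_p$, all of
whose products are simple up to shift. For $a\in\N^p$, let $T(a)$ be the real
module given by $T_1^{\times a_1}\times\dots\times T_p^{\times a_p}$. The function
$\omega(a,b)=\Lambda(T(a),T(b))$ extends to an integral skew-symmetric form on
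$\Z^p$. The Grothendieck ring embeds in the quantum torus with basis $y^e$,
$e\in\Z^p$, and product
$$y^ey^f=q^{-\omega(e,f)/2}y^{e+f}.$$
Under this embedding $[T(a)]=y^a$. Duality fixes each $y^e$ and inverts $q$.

For a module $Y$, and $a$ with large enough coordinates (we write $a\gg0$), the
element $[Y]y^a$ is a combination of the classes $[T(b)]$. Thus $[Y]$ is a sum of
monomials $q^sy^e$. We call the pairs $(e,s)$, counted with multiplicity, the
\emph{terms} of $Y$, and we write $\supp Y$ for the set of their exponents $e$.
For $a\gg0$, the composition factors of $Y\times T(a)$ are the $T(e+a)$, at levels
$s-\omega(e,a)/2$. If $Y$ is simple, its terms are permuted by
$(e,s)\mapsto(e,-s)$.

Some of the $T_i$ are frozen, and we call their products \emph{frozen modules}. If
$T(c)$ is frozen and $X$ is simple, then $T(c)\times X\simeq X\times T(c)$ is
simple up to shift \cite{KKOP}. Hence
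\begin{equation}\label{central}
\omega(c,\cdot)\text{ is constant on }\supp X.
\end{equation}
The category obtained by inverting the frozen modules is rigid
\cite[\S5]{KKOP}. We need only the following consequence, obtained by clearing
denominators in the evaluation maps and passing to a simple subquotient.

\begin{proposition}\label{dual}
For every simple $X$ there are simple modules $X',X''$, frozen modules $C',C''$,
and non-zero homomorphisms $X\times X'\to C'$ and $X''\times X\to C''$.
\end{proposition}

Let $u_1,\dots,u_p$ be the standard basis of $\Z^p$. The \emph{height} of $e$ is
$h(e)=\omega(e,u_1+\dots+u_p)$. The next lemma is essentially contained in
\cite{KK}.

\begin{lemma}\label{top}
A simple module $X$ has two exponents $g(X)$ and $\check g(X)$, each with
coefficient $1$, with the following properties.
\begin{enumerate}
\item For $a\gg0$, the head of $X\times T(a)$ is $T(g(X)+a)$ and its socle is
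$T(\check g(X)+a)$.
\item $\Lambda(X,T(a))=\omega(g(X),a)$ for all $a\in\N^p$.
\item $\omega(\check g(X),u_i)\le\omega(e,u_i)\le\omega(g(X),u_i)$ for all
$e\in\supp X$ and all $i$. Moreover $g(X)$ is the only exponent of maximal height,
and $\check g(X)$ the only one of minimal height.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a\gg0$, the minimum of $s-\omega(e,a)/2$ over the terms of $X$ is attained
exactly once, at the head. It equals $-\Lambda(X,T(a))/2$, which is linear in $a$
by Theorem~\ref{kkko}(1). An affine function which dominates a linear one, and
meets it at an interior point, is equal to it. So the minimizing term is
independent of $a$, it has the form $(g,0)$, and it satisfies (2).

Every other term has $s>\omega(e-g,a)/2$ for all $a\gg0$. Hence
$\omega(e-g,u_i)\le0$ for all $i$. If all these numbers vanished, we would get
$s>0$ and, by the symmetry of the terms, $-s>0$. This proves the assertions about
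$g$. For $\check g$, argue in the same way with $T(a)\times X$, which is dual to
$X\times T(a)$.
\end{proof}

\begin{lemma}\label{opp}
Let $X,X'$ be simple. If there is a non-zero homomorphism $X\times X'\to T(c)$,
then $g(X)+\check g(X')=c$.
\end{lemma}
\begin{proof}
For $a\gg0$, the module $T(c+a)$ is a quotient of $X\times X'\times T(a)$. It is
therefore a quotient of $X\times T(e'+a)$ for some $e'\in\supp X'$, and so
$c=g(X)+e'$. Multiplying by $T(a)$ on the left instead, we get $c=e+\check g(X')$
for some $e\in\supp X$. Then
$$h(c)\ \ge\ h(g(X))+h(\check g(X'))\ \ge\ h(c).$$
Equality in the first inequality forces $e'=\check g(X')$.
\end{proof}

\section{Coefficients near an extreme exponent}\label{coef}
\begin{proposition}\label{estimate}
There is a constant $K_0$, depending only on the seed, with the following
properties. Let $X$ be simple, $g=g(X)$, and $\varepsilon\in\Z^p$.
\begin{enumerate}
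\item Every term $(g+\varepsilon,s)$ of $X$ satisfies
$$\omega(g,\varepsilon)+2|s|\le K_0\,h(\varepsilon)^2.$$
\item If $\omega(g,\varepsilon)\ge-B$, the number of terms of $X$ with exponent
$g+\varepsilon$ is bounded in terms of $\varepsilon$ and $B$, independently of
$X$.
\end{enumerate}
The same holds with $g$ replaced by $\check g(X)$ and $\omega$ by $-\omega$.
\end{proposition}
\begin{proof}
A product $Y$ of simple modules has a unique term $q^ty^f$ of maximal height.
Define $\Phi_Y$ by $[Y]=\Phi_Y\cdot q^ty^f$. Then
\begin{equation}\label{phi}
\Phi_{Y\times Y'}=\Phi_Y\cdot y^f\Phi_{Y'}y^{-f},\qquad
y^fy^\eta y^{-f}=q^{\omega(\eta,f)}y^\eta .
\end{equation}
We shall bound $\Phi_X$ by a product built from finitely many fixed polynomials.

By Proposition~\ref{dual}, choose simple modules $D_i$ and surjections
$D_i\times T_i\to T(c_i)$, with $T(c_i)$ frozen. By Lemma~\ref{opp},
$g(D_i)=c_i-u_i$. Every exponent $\eta\neq0$ of $\Phi_{D_i}$ satisfies
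\begin{equation}\label{strict}
\omega(\eta,u_j)\le0\ \text{ for all }j,\qquad\omega(\eta,u_i)\le-1.
\end{equation}
The first inequality is Lemma~\ref{top}(3). For the second, $c_i+\eta$ is an
exponent of a composition factor $S$ of the radical of $D_i\times T_i$. By
Lemma~\ref{top} and Theorem~\ref{kkko}(3),
$$\omega(c_i+\eta,u_i)\le\Lambda(S,T_i)<\Lambda(T(c_i),T_i)=\omega(c_i,u_i).$$

Now take $a\gg0$, and put
$\mathbf D=D_1^{\times a_1}\times\dots\times D_p^{\times a_p}$ and
$c=\sum a_ic_i$. The $T_i$ commute with one another, and frozen modules commute
with all simple modules. So, by nesting the chosen surjections, we obtain a
surjection $\mathbf D\times T(a)\to T(c)$. By Theorem~\ref{kkko}(2), $T(g+a)$
embeds in $T(a)\times X$. The composite
$$\mathbf D\times T(g+a)\longrightarrow\mathbf D\times T(a)\times X
\longrightarrow T(c)\times X$$
is non-zero by Lemma~\ref{key}. It is surjective, since its target is simple up to
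shift. On both sides the exponent of maximal height is $c+g$. Using
\eqref{central} and \eqref{phi}, we conclude that, coefficient by coefficient,
\begin{equation}\label{major}
\Phi_X\le\Phi_{\mathbf D}.
\end{equation}

By \eqref{central} and \eqref{phi} again, $\Phi_{\mathbf D}$ is an ordered product
of factors indexed by the pairs $(i,k)$ with $0\le k<a_i$. The factor $(i,k)$ is
obtained from $\Phi_{D_i}$ by the substitution
$y^\eta\mapsto q^{-\omega(\eta,b)}y^\eta$, where
$$b=a_1u_1+\dots+a_{i-1}u_{i-1}+ku_i.$$
By \eqref{strict}, $-\omega(\eta,b)\ge k$ and $h(\eta)\le-1$ for $\eta\ne0$.

A monomial $q^my^\varepsilon$ of $\Phi_{\mathbf D}$ thus arises by choosing a
non-constant monomial in each of $l\le|h(\varepsilon)|$ factors, say
$(i_1,k_1),\dots,(i_l,k_l)$. The polynomials $\Phi_{D_i}$ are fixed. So the powers
of $q$ that they contribute, together with those that come from multiplying the
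chosen $y^\eta$, add up to $O(l^2)$. Hence, for a suitable $K_0$,
\begin{equation}\label{lower}
m\ \ge\ k_1+\dots+k_l-\tfrac12K_0\,h(\varepsilon)^2.
\end{equation}
In particular an upper bound on $m$ bounds all the $k_j$. So the number of
monomials $q^my^\varepsilon$ of $\Phi_{\mathbf D}$ with $m$ below a given bound is
bounded independently of $a$.

A term $(g+\varepsilon,s)$ of $X$ gives the monomial $q^my^\varepsilon$ of
$\Phi_X$ with $m=s-\omega(g,\varepsilon)/2$. Since $(g+\varepsilon,-s)$ is also a
term, \eqref{major} and \eqref{lower} give (1). If $\omega(g,\varepsilon)\ge-B$,
then (1) gives $m\le B+\frac12K_0h(\varepsilon)^2$, and (2) follows.

For $\check g(X)$, repeat the proof with all products written in the opposite
order, using the other half of Proposition~\ref{dual}. This changes $\omega$ into
$-\omega$.
\end{proof}

\section{Boundedness of the intertwining operators}\label{fin}
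\begin{theorem}\label{main}
Let $M$ be a simple module supported on $I$, whose weight has cardinality $n$.
There are constants $c(M)$ and $K(I)$ such that, for every simple module $X$, each
of the graded spaces
$$\Hom(X\times M,M\times X),\qquad\End(X\times M)$$
has dimension at most $c(M)$ and is concentrated in an interval of degrees of
length at most $K(I)n^2$.
\end{theorem}
\begin{proof}
By Proposition~\ref{reduc} we may assume that $X$ is supported on $I$. The
constants implicit in $O(\cdot)$ depend only on the seed fixed for $I$. The module
$M$ is a subquotient of a product of $n$ cuspidal modules. So its terms $(e,s)$
satisfy $e=O(n)$ and, being symmetric in $s$, also $s=O(n^2)$.

Let $W$ be $M\times X$ or $X\times M$, and put
$$H=\Hom(X\times M,W),\qquad g=g(X).$$
Fix an exponent $e^+\in\supp M$ at which $\omega(g,\cdot)$ is maximal.

\emph{Step 1: moving $X$ to the other side.} By Proposition~\ref{dual} and
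duality, there are a simple module $X'$, a frozen module $C=T(c)$ and a non-zero
homogeneous map $\iota:C\to X'\times X$. By Lemma~\ref{opp},
$\check g(X')=c-g$. For $\varphi\in H$ put
$$\varphi^\sharp=(1\times\varphi)(\iota\times1):C\times M\longrightarrow X'\times W.$$
If $\varphi\ne0$, then $\varphi^\sharp\neq0$ by Lemma~\ref{key}. It is then
injective, because $C\times M$ is simple up to shift.

Take $A=T(a)$ with $a\gg0$; here $a$ may depend on $X$. Let $\mu$ be the exact
functor $\Hom(\mathcal P,-)$, where $\mathcal P$ is the (infinite-dimensional)
projective cover of $T(c+e^++a)$. The graded dimension of $\mu(Y)$ is the graded
multiplicity of this simple module in $Y$. Choose a non-zero homogeneous vector
$v\in\mu(C\times M\times A)$. Then
$$\varphi\longmapsto\mu(\varphi^\sharp\times1)(v)$$
is a homogeneous linear injection of $H$ into $\mu(X'\times W\times A)$.

\emph{Step 2: only a few terms of $W$ contribute.} Choose a graded composition
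series $W\times A=W_0\supset W_1\supset\cdots$. Its factors
$W_j/W_{j+1}\simeq T(\ell_j+a)$ correspond to the terms of $W$. Let $\varphi\neq0$
be homogeneous, and let $j$ be the largest index such that the image of $\varphi$
under the above injection lies in $\mu(X'\times W_j)$.

Let $Z\simeq C\times M\times A$ be the image of $\varphi^\sharp\times1$. Then
$$\bigl(Z\cap(X'\times W_j)\bigr)\big/\bigl(Z\cap(X'\times W_{j+1})\bigr)$$
is a non-zero submodule of $X'\times T(\ell_j+a)$. It therefore contains the
socle, which is $T(c-g+\ell_j+a)$ by Lemma~\ref{top}. This must be a composition
factor of $Z$, so $\ell_j\in g+\supp M$. Passing to the associated graded space,
we obtain a homogeneous injection
\begin{equation}\label{inj}
{\rm gr}\,H\hookrightarrow\bigoplus_{j\,:\,\ell_j\in g+\supp M}
\mu\bigl(X'\times(W_j/W_{j+1})\bigr).
\end{equation}

\emph{Step 3: counting.} A term of $W$ is the product of a term of $M$ and a term
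of $X$. So the right-hand side of \eqref{inj} has a homogeneous basis indexed by
the following data:
\begin{itemize}
\item an exponent $e_1\in\supp M$, with $\ell_j=g+e_1$;
\item a term $(e_0,s_0)$ of $M$;
\item a term $(g+\varepsilon,s)$ of $X$, where $\varepsilon=e_1-e_0$;
\item a term $(\check g(X')+\varepsilon',s')$ of $X'$, where
$\varepsilon'=e^+-e_1$.
\end{itemize}
The vectors $\varepsilon,\varepsilon'$ are $O(n)$, and lie in a finite set which
depends only on $M$. By \eqref{central}, $\omega(c,\varepsilon')=0$, so that
$-\omega(\check g(X'),\varepsilon')=\omega(g,\varepsilon')$. Apply
Proposition~\ref{estimate}(1) to $X$ at $g$, and to $X'$ at $\check g(X')$. We
find $B=O(n^2)$ such that
$$\omega(g,\varepsilon)+2|s|\le B,\qquad\omega(g,\varepsilon')+2|s'|\le B.$$
On the other hand, the choice of $e^+$ gives
$$\omega(g,\varepsilon)+\omega(g,\varepsilon')=\omega(g,e^+-e_0)\ge0.$$
Together these inequalities yield
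\begin{equation}\label{squeeze}
\begin{gathered}
\omega(g,\varepsilon)\ge-B,\qquad\omega(g,\varepsilon')\ge-B,\\
|s|+|s'|\le B,\qquad0\le\omega(g,e^+-e_0)\le2B.
\end{gathered}
\end{equation}
By Proposition~\ref{estimate}(2), the number of possible data is now bounded in
terms of $M$ alone. This bounds $\dim H$.

Up to a constant which does not depend on the data, the corresponding basis vector
has degree
$$s_0+s+s'\pm\tfrac12\omega(e_0,g+\varepsilon)-\tfrac12\omega(c+e^+,g+e_1),$$
where the sign depends only on $W$. By \eqref{squeeze} and \eqref{central},
\begin{align*}
\omega(e_0,g+\varepsilon)&=\omega(e^+,g)+O(n^2),\\
\omega(c+e^+,g+e_1)&=\omega(c+e^+,g+e^+)+O(n^2),
\end{align*}
and $s_0+s+s'=O(n^2)$. So any two of these degrees differ by $O(n^2)$.
\end{proof}

\begin{remark}
The proof uses only that $I$ is a simply laced Dynkin diagram. The theorem
therefore holds for any symmetric quiver Hecke algebra over $\C$ and any simple
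module $M$ supported on such a subdiagram.
\end{remark}

\section{Explicit deep quotients}\label{expl}
\begin{proposition}\label{deep}
Let $M,M'$ be simple, $C$ frozen, and $f:M\times M'\to C$ a non-zero homogeneous
map. Let $t$ be the level of this quotient, and $t_0$ the lowest level of
$M\times M'$. Then
$$t-t_0\ge\Lambda(M,M)/2.$$
\end{proposition}
\begin{proof}
The map $f$ and its dual $f^*:C\to M'\times M$ both have degree $-t$. Consider the
composite
\begin{multline*}
C\times M\times M'\xrightarrow{\ f^*\times1\times1\ }M'\times M\times M\times M'\\
\xrightarrow{\ 1\times r_{M,M}\times1\ }M'\times M\times M\times M'
\xrightarrow{\ 1\times1\times f\ }M'\times M\times C .
\end{multline*}
It is non-zero, by two applications of Lemma~\ref{key} with $S=M$. Its degree is
$\Lambda(M,M)-2t$.

Write $C=T(c)$. By \eqref{central}, $\omega(c,\cdot)$ is constant on
$\supp(M\times M')$. This set contains $c$, so the constant is zero. Hence
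multiplying $M\times M'$ or $M'\times M$ by $C$ does not change levels. The levels
of the source are thus at least $t_0$, and by duality those of the target are at
most $-t_0$. Therefore $\Lambda(M,M)-2t\le-2t_0$.
\end{proof}

It remains to find modules with $\Lambda(M,M)$ large. We use the inequality
\begin{equation}\label{trop}
\Lambda(M,M)\ge\omega(g(M),e)\qquad(e\in\supp M),
\end{equation}
compare \cite{Sa}. It follows from Theorem~\ref{kkko}(1) and Lemma~\ref{top}(2),
applied to the subquotient $T(e+a)$ of $M\times T(a)$.

\begin{proposition}\label{wild}
Let $I$ be of type $A_6$. There are a weight $\alpha$ supported on $I$, and simple
modules $M_j$ of weight $j\alpha$ for $j\ge1$, such that
$\Lambda(M_j,M_j)\ge2j^2$.
\end{proposition}
\begin{proof}
The mutable part of the initial quiver is connected and has $15$ vertices. It
contains the quiver for $A_5$, which has mutation type $E_8^{(1,1)}$ \cite{GLS}.
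By the classification of \cite{FST}, its mutation class is infinite. So we can
choose a seed in which two mutable vertices, say $1$ and $2$, are joined by
$m\ge3$ arrows.

By \cite{KKKO2}, the corresponding columns $\beta_1,\beta_2$ of the exchange
matrix, taken with a suitable sign, satisfy $\omega(\beta_k,u_i)=-2\delta_{ki}$.
The mutated variables are the classes $y^{g_k}+y^{g_k+\beta_k}$ of simple modules
$T_k'$, where $g_k=-u_k+\max(-\beta_k,0)$. We number the two vertices so that the
first two coordinates of $\beta_1$ and $\beta_2$ are $(0,m)$ and $(-m,0)$. Those
of $g=g_1+g_2$ are then $(m-1,-1)$.

The exponents of $(T_1')^{\times j}\times(T_2')^{\times j}$ are the
$jg+k\beta_1+l\beta_2$ with $0\le k,l\le j$. Let $M_j$ be the composition factor
having the exponent $jg$, so that $g(M_j)=jg$. At $q=1$, its class remains a
Laurent polynomial after mutation at $2$. So its part of degree $-j$ in the second
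variable, which is the part with $k=0$, is divisible by $(1+y^{\beta_2})^j$. Hence
$jg+j\beta_2\in\supp M_j$. This exponent has first coordinate $-j$, and the same
argument at the vertex $1$ gives $j(g+\beta_1+\beta_2)\in\supp M_j$. By
\eqref{trop},
$$\Lambda(M_j,M_j)\ge j^2\,\omega(g,\beta_1+\beta_2)=2j^2(m-2)\ge2j^2.\qedhere$$
\end{proof}

\section{Applications}\label{app}
Let $M$ and $X$ be the simple modules attached to $\pi$ and $\sigma$.

\begin{proof}[Proof of Theorem A]
Let $I$ be the set of cuspidal representations in the support of $\pi$. For given
$r$ there are finitely many possible diagrams $I$, so one constant $K=K(r)$ serves
for all of them. By reversal, Theorem~\ref{main} holds for both orders of the
factors. This gives (1).

Let $t_0$ be the lowest level of $M\times X$. By Proposition~\ref{jantzen}, the
map $r_{M,X}$ has degree $-2t_0$. So every non-zero homogeneous
$\varphi:M\times X\to X\times M$ has degree at least $-2t_0-Kn^2$. The highest
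level of $X\times M$ is $-t_0$. Hence, for $k>Kn^2$, the map $\varphi$ vanishes on
$(M\times X)_{\ge t_0+k}$, which is $(\pi\times\sigma)^k$.

Finally, the head of $M\times X$ is isomorphic to the socle of $X\times M$, by
duality. So the radical of $M\times X$ is the kernel of a homomorphism to
$X\times M$. The assertion about quotients follows.
\end{proof}

\begin{corollary}
For every irreducible $\sigma$, the representation $\pi\times\sigma$ has at most
$c(\pi)$ indecomposable direct summands. If $d(\pi,\sigma)>2K(r)n^2$, then it has
no irreducible direct summand, and it is not isomorphic to $\sigma\times\pi$.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem A(1). Put $d=d(\pi,\sigma)$, so that the
levels of $M\times X$ range from $t_0$ to $t_0+d$. By Theorem A(2), the radical
contains all levels above $t_0+Kn^2$. By the same statement for $X\times M$, and
duality, the socle lies in levels at least $t_0+d-Kn^2$. So if $d>2Kn^2$, the
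socle is contained in the radical. An isomorphism onto $\sigma\times\pi$ would
have depth $d$, which Theorem A(2) excludes.
\end{proof}

\begin{proof}[Proof of Theorem B]
For (1), take for $\sigma$ a module $M'$ as in Proposition~\ref{dual}, and apply
Propositions~\ref{deep} and~\ref{jantzen}. Part (2) is Proposition~\ref{wild}.

In (3), the condition is sufficient by Theorem~\ref{kkko}(2). Suppose that $M$ is
not real. If $d(M,M)>0$, then by (1) the module $M\times M'$ has a simple quotient
above its lowest level. It also has one at its lowest level, so its head is not
simple. If $d(M,M)=0$, then $r_{M,M}$ is invertible. Its square is a scalar,
because the composite of two opposite intertwining operators is a scalar function
of $s$. By Theorem~\ref{kkko}(4), $r_{M,M}$ itself is not a scalar. Its two
eigenspaces decompose $M\times M$, whose head is therefore not simple.
\end{proof}

For $\square$-irreducible $\pi$, the lower bound of Theorem B(1) is the exact
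value of the largest depth, namely $0$. We have not been able to decide whether
this is always so.

\begin{question}\label{ques}
Does every irreducible quotient of $\pi\times\sigma$ have depth at most
$d(\pi,\pi)/2$?
\end{question}

\appendix
\section{The Jantzen filtration}
We prove Proposition~\ref{jantzen}. For the first layer, the result is due to
Droschl; see \cite[Theorem 2.1]{Dr}, and \cite[\S4.3]{Dr} for the partial Fourier
transform used below. The use of the hard Lefschetz theorem follows Bernstein and
Lunts \cite[\S14]{BL}, and the argument of Grojnowski which Fujita and Hernandez
\cite{FH} apply to products of fundamental modules.

Orient $\Gamma$. Let $V=V'\oplus V''$ be a graded vector space over the algebraic
closure of a finite field, where the dimension vectors of $V'$ and $V''$ are the
weights of $M$ and $N$. Let $E$ be the space of representations of the quiver on
$V$, and $G$ the group of graded automorphisms of $V$. We use $\ell$-adic sheaves
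and identify $\overline{\mathbb Q}_\ell$ with $\C$. The simple modules $L$
correspond to the simple $G$-equivariant perverse sheaves $\IC_L$ on $E$. The
non-negatively graded algebra of Section~\ref{prel} is
$\Ext^*_G(\mathcal L,\mathcal L)$, where $\mathcal L=\bigoplus\IC_L$, and
convolution of projective modules corresponds to Lusztig's induction
\cite{VV,Ro2}.

The torus $S=\mathbb G_m$ of homotheties of $V'$ decomposes $E$ as
$E^0\oplus E^+\oplus E^-$, with weights $0,1,-1$. Let $\Res^\pm$ be the hyperbolic
restrictions to $E^0$: exceptional inverse image to $E^0\oplus E^\pm$, followed by
direct image. Up to shift, they are right adjoint to Lusztig's induction in the
two orders. They send $\mathcal L$ to sums of shifted simple perverse sheaves
\cite{Br}.

For an $S$-equivariant complex $\mathcal F$ on $E^0$, let $\mathcal F^S$ be its
direct image under $E^0\times BS\to E^0$, and put
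$$\mathbf H(\mathcal F)=\bigoplus_k
\Hom\bigl(\IC_M\boxtimes\IC_N,\ {}^p\!H^k(\mathcal F^S)\bigr).$$
This is a graded module over $H^*(BS)=\C[z]$. Restricting the equivariance to $S$
replaces each Chern class $x_k$ attached to $V'$ by $x_k+z$. So the value of
$\mathbf H$ on the sum of the simple equivariant perverse sheaves on $E^0$ is the
module $M_z\boxtimes N$. By adjunction, the two modules
$\mathbf H(\Res^\pm\mathcal L)$ are $M_z\times N$ and $N\times M_z$, up to shift.
Exchanging the names of $E^+$ and $E^-$ if necessary, we assume that $\Res^-$
gives $M_z\times N$.

Let $\mathcal G_L$ be the Fourier--Deligne transform of $\IC_L$ along $E^-$. It is
a simple pure perverse sheaf on the vector bundle
$$\mathbb V=E^0\oplus E^+\oplus(E^-)^*\longrightarrow E^0,$$
on whose fibres $S$ acts by homotheties. Let $i$ be the zero section. Base change
and Braden's theorem \cite{Br} give
$$i^!\mathcal G_L\simeq\Res^-\IC_L,\qquad i^*\mathcal G_L\simeq\Res^+\IC_L .$$
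These isomorphisms are functorial, and hold up to shifts independent of $L$. So
the natural map $i^!\to i^*$ defines a homomorphism
$\theta:M_z\times N\to N\times M_z$. We claim that, for each $L$, the free
$\C[z]$-modules $\mathbf H(i^!\mathcal G_L)$ and $\mathbf H(i^*\mathcal G_L)$ have
homogeneous bases $(v_j)$ and $(w_j)$ with
\begin{equation}\label{smith}
\deg v_j=m_j,\qquad\deg w_j=-m_j,\qquad\theta(v_j)=z^{m_j}w_j .
\end{equation}

If $\mathcal G_L$ is supported on the zero section, this holds with all $m_j=0$.
Otherwise $i^!\mathcal G_L$ lies in positive perverse degrees and
$i^*\mathcal G_L$ in negative ones, so $\theta$ vanishes modulo $z$ on this
summand. Away from the zero section, $\mathcal G_L$ is the pull-back of
$\overline{\mathcal G}[1]$, for a pure perverse sheaf $\overline{\mathcal G}$ on
the projective bundle $\varpi:\mathbb P(\mathbb V)\to E^0$. There is a
distinguished triangle
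$$(i^!\mathcal G_L)^S\longrightarrow(i^*\mathcal G_L)^S\longrightarrow
\varpi_*\overline{\mathcal G}[1]\longrightarrow,$$
and $z$ acts on the last term, up to sign, as the relative hyperplane class. All
the perverse cohomology sheaves here are semisimple, and the last term is bounded.
So the kernel of $\theta$ is a torsion submodule of a free module, hence zero, and
its cokernel is the multiplicity space of $\IC_M\boxtimes\IC_N$ in
$\varpi_*\overline{\mathcal G}[1]$. By the relative hard Lefschetz theorem
\cite{BBD}, this cokernel is a sum of modules $\C[z]/(z^m)$, with $m\geq1$, each
generated in degree $-m$. Lifting the generators gives the $w_j$, and
\eqref{smith} follows.

Let $m_0$ be the smallest of the $m_j$, over all $L$. By the uniqueness noted in
Section~\ref{prel}, $R_{M,N}$ is a scalar multiple of $z^{-m_0}\theta$. The image
of $v_j$ in $M\times N$ has level $t_0+m_j-m_0$. By \eqref{smith}, the $k$-th
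Jantzen submodule is spanned by the images of the $v_j$ with $m_j-m_0\ge k$, so it
is $(M\times N)_{\ge t_0+k}$. Finally, $r_{M,N}$ carries the lowest level $t_0$ of
$M\times N$ onto the highest level of $N\times M$, which is $-t_0$ by duality.
Hence $\Lambda(M,N)=-2t_0$.\qed

\end{document}
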